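# Four colours for the Poisson–Voronoi map, up to naming the colours

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $Y$ be a unit Poisson process in the plane. Its Delaunay graph $\mathrm{Del}(Y)$ joins two points when their closed Voronoi cells meet. A *factor* is a measurable function that commutes with all isometries. Following Timár [T], a *blind $k$-colouring* is an unordered partition of the vertices into $k$ independent sets.

**Previous results.**

- Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled [ABGMP] found a factor 6-colouring of $\mathrm{Del}(Y)$ and asked whether four colours suffice. They also obtained an invariant random 4-colouring by compactness, which does not give a factor.
- Timár [T] found factor 5-colourings, named and blind, for a class of invariant maps that includes $\mathrm{Del}(Y)$.
- Hsu, Sium and Thornton [HST] extended the bound 5 to all locally finite, hyperfinite, measure-preserving planar graphs.

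To my knowledge, five was the best bound for $\mathrm{Del}(Y)$, even for blind colourings.

**Theorem 1.** *$\mathrm{Del}(Y)$ has a blind 4-colouring that is a factor of $Y$.*

Thus $Y$ determines a proper 4-colouring up to one global permutation of the colours. Four is optimal, since $\mathrm{Del}(Y)$ contains $K_4$. Theorem 1 implies Timár's 5-colouring of this map (Section 8).

I do not prove that the four classes can also be named equivariantly. That part of the question in [ABGMP] remains open. For general maps it has a negative answer, which settles questions in [T], [ABGMP] and [HST].

**Theorem 2.** *There is an isometry-invariant, locally finite, straight-line plane graph, with no nontrivial symmetry, that has no factor 4-colouring. So the general bound 5 of [HST] is sharp.*

**Outline and credit.** We reduce the Delaunay graph to finite components (Sections 4–6) and then undo the reductions at increasing scales (Section 7). The main new tool is Proposition 5. It shows that, after a sparse random deletion, undoing reductions changes the partition locally in few places. Small clusters in the Poisson process simulate the deletions.

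We use the Four Colour Theorem and its recent computer-assisted strengthening [I+]. The idea of applying Kempe changes to many configurations at once also comes from [I+]. Section 3.3 adapts the minimal fragments of Park and Pham [PP].

**Conventions.** Until the end of Section 7, points carry independent uniform labels. These let us choose maximal separated subsets, and make arbitrary choices on finite pieces, equivariantly. A finite piece can name the classes of a blind colouring by the distances to their nearest members. Drawings are polygonal and logarithms are natural.

## 2. Reducible sets

Colours are the elements of $\mathbb Z_2^2$. *Colourings* are proper, while *assignments* need not be.

Fix $a\ne0$. The two cosets of $\{0,a\}$ are the *sides*. An *$a$-edge* has both ends on one side. An *$a$-chain* is a component of the spanning subgraph of $a$-edges. To *switch* a set is to add $a$ to its colours. Switching a union of chains preserves properness.

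Let $W$ be a plane graph with chordless outer cycle $C$. For a colouring of $C$, an *$a$-partition* is a non-crossing partition of $V(C)$ in which each block lies on one side and is a union of $a$-chains of $C$.

A colouring of $C$ has *level* 0 if it extends to $W$. It has level at most $j+1$ if it has level at most $j$, or if for some $a$ every $a$-partition has a union of blocks whose switch gives level at most $j$. We call $W$ *D-reducible* if all levels are finite; this is the classical notion [RSST]. Finite levels are less than $4^{|C|}$, and levels are invariant under colour permutations.

A *site* in a plane graph $G$ is a finite connected vertex set $Z$, together with a D-reducible $W$ such that $W-C=G[Z]$ and $|C|\le k$. Here $k\ge5$ is the absolute constant of Theorem 3. Each vertex of $C$ is either *blank* or labelled by a vertex of $G-Z$, subject to two conditions.

- The edges of $W$ from $Z$ to labelled vertices correspond bijectively, and in cyclic order, to the edges of $G$ leaving $Z$. Every labelled vertex has such an edge.
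- Consecutive labelled vertices have adjacent labels.

The labels may repeat, and they form the neighbourhood $N(Z)$. A site remains a site when vertices outside it are deleted: their positions become blank. Disjoint connected subgraphs of $G-Z$ induce non-crossing subsets of $C$, as one sees by contracting $Z$.

The level at $Z$ of a colouring of $G-Z$ is the least level obtained by colouring the blanks properly. If it is positive, some $a$ is *good*, in the following sense.

> (★) Take a non-crossing partition of the labelled vertices into one-sided blocks, in which consecutive vertices on the same side share a block. Then switching some union of blocks lowers the level.

To see this, add the blanks as singletons and merge blocks along the $a$-edges of $C$. The result is an $a$-partition.

A cycle is *obstructing* if it has length at most 4 and a vertex on each side, or length 5 and at least two vertices on each side.

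**Theorem 3** ([I+], Corollary 3.4). *There are $c_0>0$ and $k$ such that every simple plane triangulation with $n$ vertices, $n$ large, contains $c_0n$ disjoint subgraphs, each an obstructing cycle or an induced D-reducible configuration of ring size at most $k$.*

Such a configuration is a site without blanks, with $W$ its free completion. For short cycles we use a form of Birkhoff's argument [B].

**Lemma 4.** *If $|C|=5$, then $W$ is D-reducible unless the colourings of $C$ that extend are exactly those using three colours.*

*Proof.* Index the edges of $C$ by $\mathbb Z_5$ and give each the sum of the colours of its ends. Two values occur once, at positions $x$ and $y$. The pair $\{x,y\}$ determines the colouring up to permutation. Regard these pairs as the arcs of the tournament $x\to x+1$, $x\to x+3$. Let $E$ and $F$ be the sets of arcs of level 0 and of infinite level.

Given $\{x,y\}$, let $a$ be the value at $x$. Then $C$ has four $a$-chains, and in every $a$-partition two opposite chains are separate blocks. Switching a suitable one of them gives $\{x,y'\}$, where $y'$ is next to $y$ in the cyclic order of $\mathbb Z_5\setminus\{x\}$. Exactly one of these two arcs points to $x$. Hence $F$ has no source or sink. The same holds for $E$, using the chains of $W$. So each of $E,F$ is empty or contains a directed cycle.

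The directed cycles are:

- five triangles, each saying that two given nonconsecutive vertices have equal colours;
- five 4-cycles, each saying that the colouring is proper on a given triangulation of $C$;
- the pentagon, which consists of the colourings with three colours;
- the pentagram.

By the Four Colour Theorem, $E$ meets the first eleven: identify two vertices, add two chords, or add a vertex outside $C$. So if $F\neq\emptyset$, then $F$ contains the pentagram and $E$ is the pentagon. ∎

In the exceptional case every vertex of $C$ has a neighbour inside, since otherwise we could recolour it to get an extendable colouring with four colours. Padding a ring with blanks therefore gives the following.

> (★★) Let $Z$ be finite and connected. Suppose $Z$ has at most two neighbours, lying in one face of $G[Z]$, or is enclosed by a cycle of length at most 5 containing $N(Z)$. Then $Z$ is a site, unless $N(Z)$ is a 5-cycle all of whose 3-colourings extend to $Z$.

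Call $Z$ *wheel-like* in the last case.

## 3. Filling sites with few local changes

A *diamond* is an edge $xy$, its *middle edge*, together with two triangular faces $xyu$ and $xyv$. Its *status* records whether $u$ and $v$ have equal colours. Put $\alpha=1/20$, $T=4^k$ and $c=1/(13T)$.

**Proposition 5.** *Fix $\kappa$ and let $n$ be large. Suppose that:*

- *$H$ is a plane graph with at most $n$ vertices;*
- *$Z_1,\dots,Z_m$ are sites, with $m\le n^{1-\alpha}$ and the sets $Z_i\cup N(Z_i)$ disjoint;*
- *$\varphi$ is a colouring of $H-\bigcup Z_i$;*
- *$\mathcal D$ is a set of diamonds disjoint from all $Z_i\cup N(Z_i)$.*

*Independently excuse each site, and each middle edge of $\mathcal D$, with probability at least $\varepsilon=(\log n)^{-\kappa}$. With probability at least $1-(\log n)^{-c}$, the graph $H$ minus the excused sites and edges has a colouring whose status differs from that of $\varphi$ on at most $n(\log n)^{-c}$ diamonds of $\mathcal D$.*

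Set
$$M=\lceil10\log n\rceil,\qquad p=(\log n)^{-1/2},\qquad \theta=p^{1/(3T)},$$
$$\varepsilon_1=\frac{\varepsilon}{3TM},\qquad K=\left\lfloor\frac{\alpha\log n}{16\log(1/\varepsilon_1)}\right\rfloor.$$

We run $M$ phases of $3T$ rounds each, with $a$ cycling through its three values. Each round receives an independent $\varepsilon_1$-sample of the middle edges. We couple so that all sampled edges are excused.

### 3.1 One round

Let $H_0$ be the currently coloured graph. A diamond of $\mathcal D$ is *live* if none of its edges has been deleted.

**Lemma 6.** *We can delete a set $U$ of sampled edges, and define disjoint cells, each a union of $a$-chains of $H_0-U$. We can also give each unfilled site a set of cells, its action, so that:*

1. *If $a$ is good for the site, switching its action lowers its level. Otherwise the action is empty.*
2. *Each cell belongs to at most 11 actions.*
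3. *With probability at least $1-1/n$, all but $n^{1-\alpha/5}$ live diamonds have the following properties. They remain live, and at most $3n/K$ of them can change status when cells are switched. Each changes only if one particular cell is switched.*

*Proof.* *Terminals* are the neighbours of unfilled sites. *Bridges* are the middle edges of live diamonds that are $a$-edges. Let $E^*$ be the set of sampled bridges. A triangle has only one $a$-edge. So deleting $E^*$ leaves one quadrilateral face for each of its edges, with two opposite corners on each side.

*Classes.* Form a multigraph whose nodes are the first-side chains of $H_0-E^*$. Each quadrilateral gives an edge joining the chains of its first-side corners. Put $\lambda=\lceil n^{\alpha/2}\rceil$.

Start with one cluster for each node containing a terminal. While two clusters are within distance $2\lambda$, merge a closest pair together with a shortest path between them. These paths use a set $U_1$ of at most $2\lambda km$ edges. Then choose a radius less than $\lambda$ so that the set $U_2$ of edges leaving the balls around the clusters has size at most $3n/\lambda$. Let $U=U_1\cup U_2\subset E^*$. Thus $|U|=O(n^{1-\alpha/2})$.

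Draw the first-side diagonal in each quadrilateral of $U_1$, and the second-side diagonal in all the others. Together with the sites, this gives a plane multigraph $H^*$. The *classes* are the clusters and the second-side components of $H^*$. They are disjoint, connected and one-sided, and they cover the terminals.

Let $\Gamma_U$ have the chains of $H_0-U$ as nodes. Each bridge outside $U$ gives an edge joining the chains of the vertices $u,v$ of its diamond. We claim:

> No path of $\Gamma_U$ that uses only edges of $E^*$ joins terminals of different classes.

Mark each second-side vertex by its class. Mark each first-side vertex by the cluster whose ball contains it, or by "none". In a quadrilateral outside $U$, opposite corners have equal marks. So marks are constant on the chains of $H_0-U$ and along the paths in question. This proves the claim.

*Cells.* Fix a candidate pair consisting of $U$ and a partition of the terminals. Suppose $\Gamma_U$ has $f=\lceil n^{1-\alpha/4}\rceil$ edge-disjoint paths of length at most $2K$ between different parts. The probability that none lies in $E^*$ is at most
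$$\exp(-f\varepsilon_1^{2K})\le\exp(-n^{1-3\alpha/8}).$$
There are $\exp O(n^{1-\alpha/2}\log n)$ candidates. By the claim, with probability at least $1-1/n$ the actual pair has fewer than $f$ such paths.

Remove from $\Gamma_U$ the edges of a maximal edge-disjoint family of these paths. Terminals of different classes are now more than $2K$ apart. Choose $r<K$ so that at most $3n/K$ edges join distance $r$ to distance $r+1$ from the terminals. The cell of a class is the union of the chains within distance $r$ of its terminals.

Consider a live diamond with no edge in $U$. If $xy$ is not a bridge, then $u,v$ lie in one chain or on different sides, so the status cannot change. If $xy$ is a bridge, the status changes only when exactly one of $u,v$ is switched. This proves (3), with at most $5|U|+2Kf\le n^{1-\alpha/5}$ exceptions.

*Actions.* The incidence graph of classes and unfilled sites is a minor of $H^*$, so it is planar. By Euler's formula, any nonempty set of classes has a member incident with at most six sites that meet three or more classes of the set. Remove classes one at a time in this way, and let those sites *own* the removed class. Each site then owns all but at most two of its classes.

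Suppose a site has two unowned classes $C_1,C_2$ on the same side. If their union crosses no other class on its ring, treat the union as one block at this site. Otherwise no other site $Z'$ meets both, since $C_1\cup Z'\cup C_2$ would be connected and cross a third class. The pairs of this second kind therefore form a simple planar graph. Orient it with indegrees at most five, and let each such site own the head of its pair.

Now every class has at most 11 owners, and every site has at most one unowned block on each side. Apply (★). Switching a whole side of the ring only permutes the colours, so we may choose the switch to avoid the unowned blocks. The corresponding cells form the action. ∎

### 3.2 The process and an entropy bound

In each round, every site tosses an independent coin with heads probability $\theta$. We switch the union of the actions of the unfilled sites that toss heads. At the end of each phase, we colour the sites of level 0.

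The expected number of diamonds that ever change status or cease to be live is at most
$$3TM\left(33\theta n/K+n^{1-\alpha/5}+3\right)=O(n\theta\log\log n)=o\left(n(\log n)^{-2c}\right).$$
Call a run *cheap* if this number is at most $n(\log n)^{-c}$. A run is cheap with probability $1-o((\log n)^{-c})$.

Now fix all the edge samples. Let $\omega$ denote the coins, and let $F(\omega)$ be the set of sites left unfilled. Write $\mathsf H$ for entropy.

**Lemma 7.** *If $S(\omega)\subset F(\omega)$ and $s=\mathbb E|S|$, then*
$$Ms\le4s\log(n/s)+8\,\mathsf H(S)/p.$$

*Proof.* Let $w_t(i)$ be the probability that $i\in S$ given the first $t$ phases. Let $I_t$ be the mutual information of $S$ and phase $t$, given the earlier phases. Then $\sum_t I_t\le\mathsf H(S)$.

Fix $t$. Let $g_i$ indicate that all coins of site $i$ in phase $t$ are heads. The $g_i$ are independent with mean $p$.

Call $i$ *disturbed* if, during the phase, another site switches a cell meeting $N(Z_i)$. In each round at most $11k$ sites can do so. Given the earlier phases and $g_i=1$, the probability of disturbance is therefore at most $33Tk\theta\le1/8$. An undisturbed site with $g_i=1$ loses a level in every three rounds until it reaches 0, so it is filled.

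Put $f_i(x)=\min(x,2w_{t-1}(i))$. It follows that
$$\mathbb E\sum_i g_if_i(w_t(i))\le ps/4. \tag{1}$$

We next prove
$$\mathbb E\sum_i(p-g_i)f_i(w_t(i))\le ps/4+4I_t. \tag{2}$$
Condition on the earlier phases. Let $\mu$ be the law of $S$ and put $\xi_i=p-g_i$. For a law $\nu\ll\mu$ with marginals $x_i$, put
$$b(\nu)=\frac p4\sum_i x_i+4\,\mathrm{KL}(\nu\|\mu).$$
Then
$$\begin{aligned}
\mathbb E\sup_\nu\Big[\sum_i\xi_if_i(x_i)-b(\nu)\Big]
&\le\mathbb E\sup_\nu\Big[\sum_i\xi_ix_i-b(\nu)\Big]\\
&=4\,\mathbb E\log\mathbb E_\mu\exp\sum_{i\in S}\Big(\frac{\xi_i}4-\frac p{16}\Big)\le0.
\end{aligned}$$
The equality is the Gibbs variational formula. The last inequality follows from Jensen's inequality and $\mathbb Ee^{\xi_i/4}\le e^{p/16}$.

The first inequality is a contraction principle in the style of [LT], proved one coordinate at a time. Write the expression as $h+\xi f(x)$. Let $(h,x)$ and $(h',x')$ be maximizers for $\xi=p$ and $\xi=p-1$. The expected supremum is
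$$(1-p)h+ph'+p(1-p)\big(f(x)-f(x')\big).$$
If $x\ge x'$, replacing $f$ by the identity does not decrease this. If $x<x'$, it is at most $\max(h,h')\le\mathbb E\sup(h+\xi x)$.

Taking $\nu$ to be the conditional law of $S$ after phase $t$ proves (2).

Adding (1) and (2) gives
$$s/2\le\mathbb E\sum_i\big(w_t(i)-2w_{t-1}(i)\big)^++4I_t/p.$$
We have $(x-2)^+\le2(x\log x-x+1)$, and each $w_t(i)$ is a martingale. So the first terms on the right, summed over $t$, are bounded by a telescoping sum of size at most
$$2\sum_iw_0(i)\log\frac1{w_0(i)}\le2s\log(n/s).$$
Summing over $t$ proves the lemma. ∎

### 3.3 Choosing a run whose unfilled sites are excused

Let $J=\lceil3\log n\rceil$ and $\varepsilon_2=\varepsilon/J$. Take independent $\varepsilon_2$-samples $R_1,\dots,R_J$ of the sites, coupled so that all sampled sites are excused.

If $\omega$ is not cheap, put $S_j(\omega)=\emptyset$ for all $j$. For cheap $\omega$, put $S_0=F$. Then let $S_j(\omega)$ be a smallest set of the form $S_{j-1}(\omega')\setminus R_j$, where $\omega'$ is cheap and
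$$S_{j-1}(\omega')\subset S_{j-1}(\omega)\cup R_j,\qquad |S_{j-1}(\omega')|\le|S_{j-1}(\omega)|.$$
Thus $S_j\subset S_{j-1}$. By induction, for cheap $\omega$ some cheap run has all its unfilled sites in $S_j(\omega)\cup R_1\cup\dots\cup R_j$.

Write $s_j=\mathbb E|S_j|$. We claim
$$\mathsf H(S_j\mid R_1,\dots,R_j)\le s_j\log(1/\varepsilon_2)+s_{j-1}+1. \tag{3}$$

Fix $R_1,\dots,R_{j-1}$. For a set $V$ of sites, let $\chi(V)$ be a smallest set $S_{j-1}(\omega')\subset V$ with $\omega'$ cheap, if one exists. For cheap $\omega$, minimality gives
$$S_j\subset\chi(R_j\cup S_j),\qquad|\chi(R_j\cup S_j)|\le|S_{j-1}|.$$
Let $\pi$ be the law of $R_j$. On disjoint pairs $(R,S)$, the weights
$$q(R,S)=\tfrac12\pi(R\cup S)\,2^{-|\chi(R\cup S)|}\mathbf 1_{S\subset\chi(R\cup S)}+\tfrac12\pi(R)\mathbf 1_{S=\emptyset}$$
sum to at most 1. Hence $\mathsf H(R_j,S_j)\le-\mathbb E\log q(R_j,S_j)$. Since $\pi(R\cup S)\ge\pi(R)\varepsilon_2^{|S|}$, this gives (3).

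Apply Lemma 7 given $R_1,\dots,R_j$, and average using concavity. If $s_j\ge\max\big(s_{j-1}/2,(\log n)^{-1/4}\big)$, then (3) gives $M\le4\log n+o(\log n)$, a contradiction. Hence $s_J\le(\log n)^{-1/4}$.

So with probability at least $1-(\log n)^{-c}$, the run $\omega$ is cheap and $S_J=\emptyset$. Some cheap run then leaves only excused sites unfilled. This proves Proposition 5. ∎

## 4. Shrinking a disc

A *reduction* of a simple plane graph is one of the following operations.

- **(R1)** Add an edge between two vertices with a common neighbour, keeping the graph plane and simple.
- **(R2)** Delete a site.
- **(R3)** Contract a wheel-like set to one of its vertices.

Fix $B\ge\max(7,12/c_0)$. A reflexive symmetric relation "near" is *chordal* if every cyclic sequence of between 4 and $B$ terms, with consecutive terms near, has a term whose two neighbours are near. A *chart* is a map from vertices to a set with such a relation, sending adjacent vertices to near elements.

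**Lemma 8.** *Let the boundary of a disc $\Delta$ avoid the vertices of a plane graph and meet exactly $b$ edges, crossing each once. Suppose the vertices in $\Delta$ have a chart. Then reductions inside $\Delta$ leave $O(b)$ vertices in $\Delta$. The ends of the crossing edges are never deleted or contracted. The result has a chart that is unchanged on these ends and takes no new values.*

*Proof.* Among the outcomes that keep these ends and have such a chart, choose one with fewest vertices, and then with most edges. Call a vertex in $\Delta$ *free* if it is not an end of a crossing edge.

No site consists of free vertices. Nor does any wheel-like set of size at least two. Indeed, two uses of chordality show that one vertex of its 5-cycle has a value near all five values, and the contracted vertex could take that value.

If $b=0$, every component in $\Delta$ would be a site by (★★), so none remains. Assume $b\ge1$. Put three new vertices on $\partial\Delta$ at each crossing and join them to the inner end of that edge. Join all $3b$ new vertices in a cycle, and discard the outside. By (★★), the resulting graph is 2-connected.

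Suppose a face has no new vertex and has length between 4 and $B$. It has consecutive vertices $u,v,w$ with the values of $u,w$ near. By maximality, $uw$ is already an edge. Together with an arc through the face, it encloses a nonempty set of free vertices with at most two neighbours. This contradicts (★★).

Now put a new vertex in every nontriangular face, joined to its boundary. We get a simple triangulation, with $n$ vertices say. At most $O(b)+6n/B$ of them are not free.

No configuration from Theorem 3 consists of free vertices. It would be a site of our graph, with the new vertices on its ring made blank.

No obstructing cycle consists of free vertices either. All old vertices inside it would be free. A new vertex inside it would have more than $B$ neighbours. So the cycle would enclose a free vertex, and at least two if its length is 5. At most one enclosed component is adjacent to five vertices of the cycle. Hence (★★) would give a site, or a wheel-like set of size at least two.

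Theorem 3 now gives $c_0n\le O(b)+6n/B$, so $n=O(b)$. ∎

## 5. Random deletions inside the Poisson process

A finite subset $Z$ of a point configuration is *removable* if every assignment outside $Z$ extends so that no Delaunay edge meeting $Z$ is monochromatic.

We use two elementary facts. Adding points creates no adjacency between old points. A small enough perturbation of finitely many points creates no new adjacency at a bounded cell, so it preserves removability.

**Lemma 9.** *For every even $n\ge4$ there is a finite set $A_n\ni0$, with centroid 0, that has the following property. Suppose $x\in X$ has a bounded Voronoi cell, each corner of which lies in exactly three cells. For all large $n$, every orthogonal map $O$, and all small $r$, the set $x+rOA_n$ is removable in $X\cup(x+rOA_n)$.*

*Proof.* Suppose we replace a point with bounded cell $V$ by a tiny copy of a finite set $A$. Assume the convex hull of $A$ is a regular polygon, with the other points of $A$ in its interior. Take limits of common points of cells as the scale tends to zero. This shows that only hull vertices have outside neighbours. Moreover, the old cell of such a neighbour meets $V$ within the closed normal cone of that hull vertex.

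Let $m$ be a large multiple of 3. Let $A'$ consist of 0 and two concentric regular $mn$-gons: $(i_j)$ of radius $1/2$ and $(o_j)$ of radius 1, with alternating directions. Its Delaunay triangles are
$$0\,i_ji_{j+1},\qquad i_jo_ji_{j+1},\qquad o_{j-1}i_jo_j,$$
since each of their circumcircles has all other points strictly outside.

Let $A_n$ be a regular $n$-gon with a tiny copy of $A'$ at its centre. Align it so that each $o_{jm}$ points to a corner of the central cell. Then each $o_{jm}$ is adjacent to at most two consecutive vertices of the $n$-gon. The vertices between $o_{jm}$ and $o_{(j+1)m}$ are adjacent only to their common $n$-gon vertex.

We show that every colouring of the $n$-gon extends. Give 0 a colour $*$. A *state* is the triple of colours of $i_j,o_j,i_{j+1}$. Call the other colours $a,b,c$. If the $o_j$ must avoid $a$, there are ten states, and all lie on the walk
$$bca,\ a{*}c,\ cba,\ acb,\ b{*}a,\ abc,\ c{*}a,\ acb,\ b{*}c,\ cba,\ a{*}b,\ bca,\ abc,\ c{*}b,\ bca.$$
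It returns to its start after 11 and after 14 steps. So for large $m$, any two of these states are joined by a walk of length $m$.

Under an $n$-gon vertex coloured $*$, colour the sequence $i_j,o_j,i_{j+1},\dots$ periodically with $a,b,c$. The two end vertices $o_{jm},o_{(j+1)m}$ get the same colour. Choose it to avoid the colours of the two neighbouring $n$-gon vertices. At every other index $jm$, choose a state with middle colour $*$. Fill the remaining stretches by walks as above.

Finally, for large $n$ each normal cone contains at most one corner of the cell of $x$. So each $n$-gon vertex has at most two outside neighbours. Even cycles are 2-choosable, so the $n$-gon can be coloured. ∎

Put $\gamma=1/(64B)$. Let $r_0$ be a large constant and $D$ a much larger one. Set $\rho=D^{1/4}$ and $L=D^4$.

A point $z\in X$ is a *puncture* if $X\cap B(z,r_0)$ is removable and
$$\operatorname{dist}(w,X)\le\gamma|w-z|\quad\text{whenever } r_0/2\le|w-z|\le\sqrt D. \tag{4}$$
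This property depends only on $X\cap B(z,2\sqrt D)$.

Given a set of *deletable* points of $X$, call a location $w$ *good* if:

- $B(w,L)$ contains at most $10L^2$ points of $X$, all deletable;
- every location in $B(w,L)$ is within $\rho$ of $X$ and within $D$ of a puncture.

Other locations are *bad*.

**Lemma 10.** *From $Y$ and its labels we can equivariantly construct $X\subset Y$, a set of deletable points, and a subset $R^*$ of them, so that:*

1. *Given a σ-field that determines $X$ and the deletable points, those points lie in $R^*$ independently, with probabilities at least some $\varepsilon_*>0$.*
2. *An assignment on $X$ whose monochromatic edges all meet $R^*$ can be turned into a colouring of $\mathrm{Del}(Y)$ by finitely many rounds of changes on nonadjacent finite sets.*
3. *The events that squares of the grid $L\mathbb Z^2$ contain bad locations have a dependence range of $O(1)$ squares. Their probability tends to 0 as $D\to\infty$.*

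*Proof.* Give each point $x$ a uniform *type* in $\{1,\dots,q\}$ and a uniform orthogonal map $O_x$. Type $j$ has a pattern $P_j=r_jA_{n_j}\subset B(0,\delta/2)$.

A *satellite set* for a point $x$ of type $j$ has one point in each ball $B(x+O_xs,\nu)$, for $s\in P_j\setminus\{0\}$. Call $x$ a *core* if $Y\cap B(x,3\delta)$ consists of $x$ and a satellite set. A core lies within $\nu$ of the centroid of its cluster, so for small $\nu$ no satellite is a core. Let $Y^-$ be $Y$ with the satellites of all cores removed.

Call $x\in Y^-$ *regular* if, in $Y^-$:

- (a) no other point is within $4\delta$ of $x$, and no other point of its type is within $10\rho$;
- (b) every location in $B(x,5\rho)$ is within $\rho$ of a point;
- (c) whenever satellite sets are attached to $x$ and to any points of smaller type within $10\rho$, the cluster of $x$ is removable.

An *ascent* is a sequence of points of $Y^-$ with increasing types and steps of length at most $10\rho$. Call $x$ *deletable* if every ascent from $x$, including the trivial one, has fewer than $D$ steps and consists of regular points. Let $R^*$ be the set of deletable cores. Let $X$ be $Y$ with their satellites removed.

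*Proof of (1).* At a point satisfying (a), adding or removing a satellite set changes neither $Y^-$ nor the other cores. By the Mecke formula, given everything else, the odds that such a point of type $j$ is a core are $(\pi\nu^2)^{|P_j|-1}$. Condition on the marked process $Y^-$ and on the satellites of the nondeletable cores.

*Proof of (2).* Restore the satellites of $R^*$ in increasing order of type. When we reach $x$, the points of larger type within $10\rho$ are deletable, so they have no satellites yet. By (b), more distant satellites are irrelevant. By (c), we can recolour the cluster of $x$ so that all edges meeting it are proper. No other edge becomes monochromatic.

*Proof of (3).* All the conditions have range $O(L)$. We first estimate them with $Y$ in place of $Y^-$ and $X$.

For large $r_0$, condition (4) holds at a typical point $z$, at all distances, with positive probability. Apply Lemma 9 successively to the points in $B(z,r_0)$, perturbing to keep general position. The enlarged set in this ball is removable, since we can colour the clusters in order. This persists under perturbation of the added points. By the Mecke formula, punctures have intensity bounded below uniformly in $D$.

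A ball of radius $D/2$ contains order $D$ disjoint balls of radius $3\sqrt D$. So it has no puncture with probability $e^{-\Omega(D)}$. A ball of radius $\rho/2$ is empty with probability $e^{-\Omega(\sqrt D)}$. Both estimates survive a union bound over a region of diameter $O(L)$. The bound on the number of points also holds with probability tending to 1. The expected number of ascents with $D$ steps starting in this region is
$$O(L^2)\,(100\pi\rho^2)^D/D!\longrightarrow0.$$

Given $D$, choose $\delta$ small and $q$ large, so that (a) holds throughout the region with high probability. Then choose $n_j$ and $r_j$ in increasing order of $j$. After exact patterns are attached to any finite set of other points, the cell of $x$ almost surely satisfies the hypothesis of Lemma 9, because the position of $x$ has a density. So (c) holds for exact patterns with probability as close to 1 as we wish.

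Finally take $\nu$ small. Then (c) itself holds with high probability. Also, with high probability there is no core nearby, so $X=Y^-=Y$ there. ∎

By (3) and the Peierls argument, for any fixed $C$ and all large $D$:

> (P) The $CL$-neighbourhood of the bad set has bounded components. The diameter of a component meeting a given unit square has an exponential tail.

## 6. Reduction to finite components

Choose a maximal $D$-separated set $\Pi$ of punctures. Let $G_0$ be $\mathrm{Del}(X)$ minus the vertices in the balls $B(z,r_0)$, $z\in\Pi$.

In this section, implied constants do not depend on $D$. *Far* means at distance at least $CL$ from the bad set, where the absolute constant $C$ may increase finitely many times.

**A chart.** Let $\Lambda$ be the union of the Voronoi edges of $\Pi$. Call two of its points near if their path distance is at most $D/B$.

This relation is chordal. A cycle in $\Lambda$ encloses a cell, so it has length at least $\pi D$. Hence geodesics joining consecutive terms of a cyclic sequence of at most $B$ near terms form a tree. Take a term $v$ farthest from some root of this tree, with neighbours $u,w$ in the sequence. The four-point inequality gives $d(u,w)\le\max(d(u,v),d(v,w))$.

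Let $h$ project each cell radially from its centre onto its boundary. We check that $h$ is a chart on the far part of $G_0$. Let $e$ be a far edge with an end $x$. Take $z\in\Pi$ and put $t=|x-z|\ge r_0$. Then $|e|\le4\gamma t$:

- If $t>\sqrt D/2$, this follows from $|e|\le2\rho$.
- Otherwise, a longer edge would give an empty disc of radius $2\gamma t$ with $x$ on its boundary, contrary to (4).

Hence $|e|\le8\gamma\operatorname{dist}(e,\Pi)$. A far cell contains $B(z,D/2)$ and lies in $B(z,2D)$. So $h$ stretches lengths at $w$ by at most $8D/|w-z|$. Thus $h(e)$ has length at most $64\gamma D=D/B$.

**Lemma 11.** *There are two equivariant families of discs, each family pairwise disjoint. The discs have diameter $O(L)$ and contain only good locations. A bounded number of reductions in each disc of the first family, and then of the second, turns $G_0$ into a graph $G_2$ in which every far vertex lies in a component of diameter $O(L)$.*

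*Proof.* Put $N_j=L^2(D/L)^j$. We construct $G_j$ so that its far part has:

- edges of diameter $O(L)$;
- $O(N_j)$ vertices in each ball of radius $L$;
- a chart $h$ into $\Lambda$ with $|h(v)-v|=O(L)$.

These properties hold for $j=0$. Take a maximal $L$-separated subset of $X$. For each far point $s$ of it, choose $r_s\in[2L,3L]$. Mark the nearby edges that have exactly one end mapped by $h$ into $B(s,r_s)$.

By planarity there are $O(N_j)$ edges within distance $O(L)$ of $s$. The values of $h$ at the ends of each are at most $D$ apart. By averaging, we can choose $r_s$ to mark $O(N_{j+1})$ edges.

The balls $B(s,r_s)$ cover the values of all far vertices. So after the marked edges are removed, each far vertex lies in a component of diameter $O(L)$. For $j=2$ we have $N_3=1/D$, so no edge is marked when $D$ is large, and we are done.

For $j<2$, fill in the bounded faces of these components. The resulting sets are nested or disjoint. Thicken the maximal ones slightly to disjoint discs. Their boundaries cross only marked edges, once each. Apply Lemma 8 in each disc to get $G_{j+1}$, which has the three properties. Each disc has $O(L^2)$ vertices, so it needs $O(L^4)$ reductions. ∎

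Fix $D$ large. By (P), the components of $G_2$ are finite, and their diameters have exponential tails. From now on, constants may depend on $D$.

## 7. Proof of Theorem 1

### Scales

Let $\ell_n=\exp(2^n)$. Let $\Sigma_n$ be the union of the Voronoi edges of a maximal $\ell_n$-separated subset of $X$.

Let $\mathcal A_n$ consist of the discs of Lemma 11 that lie within distance $\sqrt{\ell_j}$ of $\Sigma_j$ for some $j\ge n$. Add to it the first-family discs that meet a second-family disc among these. Let $H_n$ be the result of performing on $G_0$ only the reductions in the discs of $\mathcal A_n$.

Reductions in disjoint discs commute. Hence $H_{n-1}$ arises from $H_n$ in a number of *steps* bounded independently of $n$. Each step performs one reduction, all of one kind, in each of some disjoint discs of $\mathcal A_{n-1}$. Reductions never join components.

Group the finite components of $H_n$ into *blocks*, according to the cell of $\Sigma_n$ containing their least-labelled vertex. Put $N=10^5\ell_n^2$. Blocks have intensity $O(1/N)$. Call a block *small* if it has at most $N$ vertices, of which at most $N^{1-\alpha}$ lie in discs of $\mathcal A_{n-1}$.

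Almost surely, for all large $n$, a given bounded region misses the discs of $\mathcal A_{n-1}$ and its vertices lie in small blocks. To see this, note that each cell of $\Sigma_j$ is convex and contains a disc of radius $\ell_j/2$. So a given bounded region meets $\mathcal A_{n-1}$ with probability $O(\ell_n^{-1/4})$. Outside an event of summable probability, $B(0,100\ell_n)$ therefore has these properties:

- it contains at most $N$ points of $X$, and at most $N^{1-\alpha}$ of them lie in such discs, by Markov's inequality;
- each of its locations is within $\ell_n$ of $X$;
- every component of $G_2$ meeting it has diameter less than $\sqrt{\ell_n}$.

The graphs $H_n$ and $G_2$ agree within $\sqrt{\ell_n}$ of $\Sigma_n$. So each component of $H_n$ near the origin is a component of $G_2$ or lies inside one cell. This proves the assertion.

### Deletions

Fix a large $n_0$. For each stage $n>n_0$ and each of its steps, give every deletable point six independent coins with heads probability $2^{-n}$. A point is *deleted* from the first time one of its coins shows heads.

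The total probability of deletion is $O(2^{-n_0})\le\varepsilon_*$. By Lemma 10(1), we can generate the coins from $R^*$ and fresh labels so that all deleted points lie in $R^*$.

Each vertex of a reduced graph represents the boundedly many points contracted to it. Call it *absent* if all these points have been deleted.

At stage $n$, *track* the diamonds of $\mathrm{Del}(X)$ that miss the discs of $\mathcal A_{n-1}$ and whose four vertices lie in $G_0$, are deletable, and are undeleted at the end of the stage.

We define colourings $\varphi_n$ of the blocks of $H_n$, minus their absent vertices. For $n=n_0$, use the Four Colour Theorem. For $n>n_0$, choose in each block a colouring whose status differs from that of $\varphi_{n-1}$ on the fewest tracked diamonds.

### Convergence of statuses

To bound the number of changes in a small block, start from $\varphi_{n-1}$ and undo the steps one at a time.

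Undoing (R1) needs no change.

Consider (R3). If the contracted vertex is absent, so is the whole contracted set. Otherwise its 5-cycle uses at most three colours. Complete the cycle with these colours at its absent vertices, and extend inside.

For (R2), apply Proposition 5, with $N$ in place of $n$, to the present vertices together with the sites. Let $\mathcal D$ consist of the diamonds that so far satisfy the tracking conditions. Excuse a site if the first coins of all the points it represents show heads. Orient the middle edges with outdegrees at most five, and use the other five coins of each vertex to excuse its outgoing edges.

These events are independent of each other and of the current colouring. Their probabilities are at least $(\log N)^{-\kappa}$ for a fixed $\kappa$. Excused sites become absent, and excused edges lose an endpoint. So the proposition yields a colouring of the present vertices.

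Thus a small block has $O(N2^{-cn})$ status changes in expectation. The intensity of these changes is $O(2^{-cn})$, which is summable.

Call a diamond of $\mathrm{Del}(X)$ *sound* if its four vertices lie in $G_0$, are deletable, and are never deleted. By Borel–Cantelli, **the status of every sound diamond is eventually constant.**

### The limiting partition

Join two Delaunay triangles when they form a sound diamond. Call a square of $L\mathbb Z^2$ *clean* if it is at distance at least $L$ from all bad locations and deleted points.

For large $D$ and $n_0$, the clean squares form a finite-range dependent percolation of density close to 1. So one cluster of clean squares contains circuits around every bounded set. Curves in this cluster can be routed around the disjoint balls $B(z,D/4)$, $z\in\Pi$. They then cross only middle edges of sound diamonds.

Hence the triangles have a unique infinite component, and it surrounds every bounded set. Let $V_\infty$ be its vertex set. All components of $G_0-V_\infty$ are finite.

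The colours of one triangle of a diamond, together with the status, determine the colours of the other triangle. So on each finite subset of $V_\infty$, the colourings $\varphi_n$ are eventually constant up to permutation. The relation
$$u\sim v\iff\varphi_n(u)=\varphi_n(v)\text{ for all large }n$$
is therefore an equivariant blind 4-colouring of $G_0[V_\infty]$.

Consider a component of the remaining undeleted vertices of $G_0$. It is finite. For large $n$, the colouring $\varphi_n$ is proper on this component and its undeleted neighbours, and agrees there with $\sim$. So we can extend $\sim$ to each such component.

Put the deleted points into arbitrary classes. Then extend to the sets $X\cap B(z,r_0)$, $z\in\Pi$, which are removable and pairwise nonadjacent. Every monochromatic edge now meets $R^*$. Lemma 10(2) gives a blind 4-colouring of $\mathrm{Del}(Y)$.

### Removing the labels

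We extract the labels from $Y$, in the spirit of [HLS]. A *seed* is a triple of points with pairwise distances in $(1,1.01)$ and centroid $g$, such that $B(g,10)$ contains exactly one further point $y$, and $y\in B(g,0.01)$.

Seeds have positive intensity. Moving $y$ within $B(g,0.01)$ changes neither the Delaunay graph nor the set of seeds. Given everything else, these points $y$ are independent and uniform.

The triangle of a seed is almost surely scalene, so it provides equivariant coordinates. Use a measure isomorphism to split the position of $y$ into a new uniform position and an independent uniform variable. This gives a Poisson process $Y'$, with the same Delaunay graph, and independent variables at its seeds. Split each variable among the points for which that seed is nearest, in order of distance.

Apply the construction to this labelled copy of $Y'$, and transfer the partition to $Y$. ∎

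## 8. Named colours

### Theorem 1 implies a factor 5-colouring

By hyperfiniteness, the vertices split equivariantly into sets $U_0,U_1$, each having finite components when vertices at graph distance at most 100 are joined [CJMST]. Each component chooses an injection of the four classes into five colours.

Any two injections are joined by at most eight moves, each sending one class to the unused colour. Fix such a sequence for each nearby pair of components. A vertex of $U_1$ at distance $d\le8$ from $U_0$ uses the $d$-th injection in the sequence from the nearby $U_0$-component to its own. Every other vertex uses the injection of its component. Adjacent vertices use equal or consecutive injections, so the colouring is proper.

### Proof of Theorem 2

We use nested copies of $K_4$. Similar rigidity underlies the distributed lower bound in [CM].

Cut each square of a grid along both diagonals. Bisecting every tile from its right angle gives a similar tiling. Taking the inverse limit of uniformly placed tilings gives an isometry-invariant sequence $(\mathcal T_j)_{j\ge0}$. Here $\mathcal T_{j-1}$ bisects $\mathcal T_j$, and the hypotenuses of $\mathcal T_0$ have length 1.

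In each tile of $\mathcal T_j$, $j\ge1$, put a vertex on the bisector, at distance $10^{-j}$ from the hypotenuse. Almost surely, each corner of a tile is the midpoint of the hypotenuse of a unique ancestor. Represent the corner by the vertex of that ancestor. Join the vertex of each tile to the representatives of its three corners.

The representatives are mutually adjacent and lie within $10^{-j-1}$ of the corners. So the new vertex lies inside their triangle, and we get a straight-line plane graph. It is locally finite, because a bounded set eventually lies deep inside one tile. A symmetry preserves the levels, as one sees by repeatedly removing the vertices of degree 3. It therefore fixes the vertices of all high ancestors of a given tile, so it is trivial.

Fix a 4-colouring. The *frame* of a tile lists the colours of its corners, counterclockwise from the right angle, and then the missing colour. If a tile has frame $(x,y,z,w)$, its own vertex has colour $w$. So its two children have frames $(w,x,y,z)$ and $(w,z,x,y)$. These are two different permutations of the parent's frame.

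Encode the ancestry of the $\mathcal T_0$-tile at the origin by independent fair bits $b=(b_1,b_2,\dots)$. They determine the graph up to a direct isometry. A factor colouring would therefore make the frame of this tile a measurable function $f(b)$.

Flipping $b_j$ moves to another tile with the same $\mathcal T_j$-ancestor. It changes exactly one factor in the product of permutations leading down from that ancestor. So it almost surely changes $f$. But for any measurable $f$ with finitely many values, the probability that flipping $b_j$ changes $f$ tends to 0. This is a contradiction. ∎
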